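\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\def\cI{\mathcal{I}}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}
\DeclareMathOperator*{\infsup}{inf\,sup}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Nonlocal elliptic equations]{Sharp $C^\sigma$ estimates for nonlocal fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior $C^\sigma$ estimates (Zygmund estimates if $\sigma=1$) for viscosity solutions of concave nonlocal equations of order $\sigma\in(0,2)$ with rough, non-symmetric kernels and merely bounded data. The coefficients satisfy a condition of H\"ormander type, which holds if their modulus of continuity is a small multiple of $1/|\log r|$. A large multiple does not suffice, and we characterize the admissible moduli. We also show that concavity can be dropped if and only if $\sigma\le1$.
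\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the borderline regularity of fully nonlinear nonlocal elliptic equations of order $\sigma\in(0,2)$. Dong and Zhang \cite{DZ18} proved an a priori $C^\sigma$ estimate for concave equations under three Dini conditions: on the coefficients, on the data, and on the solution itself in all of $\bR^d$. We determine which of these hypotheses are needed. When $\sigma\ne1$, the last two can be removed and the first can be weakened to a condition that is optimal up to a constant. When $\sigma=1$, the same weak assumptions give a Zygmund estimate, whereas none of the three Dini conditions can be omitted from the Lipschitz estimate.

For second-order equations, Dini continuity is the classical hypothesis under which the highest derivatives are continuous. See Burch \cite{Bu} and Wang \cite{Wa} for linear equations and Kovats \cite{Ko} for concave equations.

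In the nonlocal setting, the Evans--Krylov theorem is due to Caffarelli and Silvestre \cite{CS11}, and Schauder estimates were obtained in \cite{JX,Se,DZ19}. The $C^\sigma$ estimate with variable coefficients was proved under Dini type conditions by Mou \cite{Mou} for smooth symmetric kernels, in \cite{DZ18} for rough kernels, and in \cite{DJZ} for parabolic equations with drifts. For bounded data it was proved in \cite{DZ19} when the kernels do not depend on $x$ and the solution is smooth. Small oscillation of the coefficients gives estimates of order less than $\sigma$; see \cite{CSa,Kr,FR}. For linear equations, $L_p$ estimates were recently established by Ryu \cite{Ryu} under the Dini condition and by Dong, Jung, and Kim \cite{DJK} under the sharp square-Dini condition. These do not reach $C^\sigma$, for which the threshold turns out to be different.

We consider the equation
\begin{equation}\label{eq}
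\infsup_\beta\,(L_\beta u+f_\beta):=\inf_{\beta_1}\sup_{\beta_2}\,(L_{\beta}u+f_{\beta})=0\quad\text{in }B_1,
\end{equation}
where $\beta=(\beta_1,\beta_2)$ ranges over a product of two index sets,
\begin{gather*}
L_\beta u(x)=(2-\sigma)\int_{\bR^d}\delta u(x,y)\,\frac{a_\beta(x,y)}{|y|^{d+\sigma}}\,dy,\\
\delta u(x,y)=u(x+y)-u(x)-\big(\chi_{\sigma>1}+\chi_{\sigma=1}\chi_{B_1}(y)\big)\,y\cdot Du(x).
\end{gather*}
The coefficients are measurable in $y$ and satisfy $0<\lambda\le a_\beta\le\Lambda$. When $\sigma=1$, we require as usual that
\begin{equation}\label{canc}
\int_{\partial B_r}y\,a_\beta(x,y)\,dS(y)=0\quad\text{for all }r>0.
\end{equation}
The equation is called concave if $\beta_2$ takes only one value. Our structural assumption is that
\begin{equation}\label{str}
\text{either \eqref{eq} is concave, or }\sigma\le1.
\end{equation}
Solutions are understood in the viscosity sense (see Section \ref{s2}). Let $L_{1,\sigma}$ be the $L_1$ space on $\bR^d$ with the weight $(1+|x|)^{-d-\sigma}$. We always assume that
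$$
N:=\|u\|_{L_\infty(B_1)}+\|u\|_{L_{1,\sigma}}+\sup_\beta\sup_{B_1}|f_\beta|<\infty .
$$
By $\Lambda^\sigma$ we denote the H\"older space $C^\sigma$ if $\sigma\neq1$, and the Zygmund space if $\sigma=1$. Unless stated otherwise, constants depend only on $d,\sigma,\lambda$, and $\Lambda$.

Our main result is the following.

\begin{theorem}\label{t1}
Assume \eqref{str}. There is a constant $\epsilon_0>0$ with the following property. Suppose that, for some $R_0\in(0,1)$,
\begin{equation}\label{hor}
\int_{B_{R_0}}\frac{|a_\beta(x,y)-a_\beta(x',y)|}{(|y|+|x-x'|)^d}\,dy\le\epsilon_0
\end{equation}
for all $\beta$ and all $x,x'\in B_1$ with $0<|x-x'|\le R_0$. Then every viscosity solution of \eqref{eq} satisfies
$$
\|u\|_{\Lambda^\sigma(B_{1/2})}\le CN,\qquad C=C(d,\sigma,\lambda,\Lambda,R_0).
$$
\end{theorem}

Let $\omega_a(r)$ and $\omega_f(r)$ be the suprema of $|a_\beta(x,y)-a_\beta(x',y)|$ and $|f_\beta(x)-f_\beta(x')|$ over all $\beta$, $y$, and $x,x'\in B_1$ with $|x-x'|\le r$. Condition \eqref{hor} holds if
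\begin{equation}\label{log}
\limsup_{r\to0}\omega_a(r)|\log r|\le c(d)\epsilon_0 .
\end{equation}
For a Dini function this limit is zero, because $\omega_a(r)|\log r|\le2\int_r^{\sqrt r}\omega_a(t)\,dt/t$. Note that \eqref{hor} does not even require $\omega_a(0+)=0$. For instance, it holds if the numerator is at most a small multiple of $\min\{1,|x-x'|/|y|\}$.

The next theorem makes no assumption on $\omega_a$. Let $\cP_\nu$ be the set of polynomials of degree at most $\nu$, and put
\begin{gather*}
\Phi(r)=r^{-\sigma}\sup_{x_0\in B_{1/2}}\inf_{p\in\cP_{[\sigma]}}\|u-p\|_{L_\infty(B_r(x_0))},\quad 0<r\le1/4,\\
\omega_u(r)=\sup_{|h|\le r}\|u(\cdot+h)-u\|_{L_{1,\sigma}},\quad 0<r\le1.
\end{gather*}
This integral modulus always satisfies $\omega_u\le CN$ and $\omega_u(0+)=0$.

\begin{theorem}\label{t2}
Assume \eqref{str}. There are constants $\alpha_0,M,C>0$ such that the following holds for every viscosity solution of \eqref{eq}. Define $S_0=N$ and
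\begin{equation}\label{rec}
S_{k+1}=S_k+b_k,\qquad b_k=\omega_f(2^{-k})+\omega_u(2^{-k})+M\omega_a(2^{-k})S_k .
\end{equation}
Then for $k\ge2$,
$$
\Phi(2^{-k})\le C2^{-\alpha_0k}N+C\sum_{j=0}^k2^{-\alpha_0(k-j)}b_j .
$$
\end{theorem}

\begin{corollary}\label{c1}
Assume \eqref{str}.

(i) If $\omega_a(r)|\log r|\to0$ and $\omega_f(r)\to0$ as $r\to0$, then $\Phi(r)\to0$. In particular, for $\sigma\ne1$ we have $\sup_{x_0}[u]_{\sigma;B_r(x_0)\cap B_{1/2}}\to0$.

(ii) If $\omega_a,\omega_f$, and $\omega_u$ are Dini functions, then
$$
[u]_{\sigma;B_{1/2}}\le CN+C\sum_{j=0}^\infty\big(\omega_f(2^{-j})+\omega_u(2^{-j})\big),
$$
where $C$ depends also on $\omega_a$ and stays bounded as $\sigma\to2$. When $\sigma=1$, the left-hand side is the Lipschitz semi-norm, and $Du$ is uniformly continuous in $B_{1/2}$.
\end{corollary}

Corollary \ref{c1} contains the main theorem of \cite{DZ18}. The recursion \eqref{rec} is sharp apart from the value of $M$, even for linear equations with smooth symmetric kernels.

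\begin{theorem}\label{t3}
Let $\lambda<\Lambda$. There are constants $m,c>0$ with the following property. Let $\omega,\varphi:(0,\infty)\to[0,1]$ be nondecreasing and concave, with $\omega\not\equiv0$. Define $S_0=1$ and
$$
S_{k+1}=S_k+b_k,\qquad b_k=m\varphi(2^{-k})+m\omega(2^{-k})S_k .
$$
Then there is a linear equation $Lu+f=0$ in $B_1$, whose coefficient is even in $y$ and smooth for $y\ne0$, such that $\omega_a\le\omega$, $\omega_f\le\varphi$, and $|f|\le\varphi(1)$, and which has a continuous, compactly supported viscosity solution with
$$
\inf_{p\in\cP_1}\|u-p\|_{L_\infty(B_{2^{-k}})}\ge c\,2^{-k\sigma}b_k\quad\text{for all }k\ge0 .
$$
If $\sigma=1$, then moreover $u(2^{-k}e_1)-u(0)=2^{-k}S_k$.
\end{theorem}

For example, if $\varphi=0$ and $\omega(r)=K/|\log r|$ near $0$ with $K$ large, then $b_k$ grows like a positive power of $k$. Thus Theorem \ref{t1} fails when the constant in \eqref{hor} or \eqref{log} is large, even for $f=0$. When $\sigma=1$, the solution is not Lipschitz unless both $\omega$ and $\varphi$ are Dini functions. Together, Theorems \ref{t2} and \ref{t3} give a necessary and sufficient condition.

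\begin{corollary}\label{c2}
Let $\lambda<\Lambda$, and let $\omega\not\equiv0$ be nondecreasing and concave with $\omega(0+)=0$. The following are equivalent.

(a) For every $K>0$, all viscosity solutions of all equations \eqref{eq} satisfying \eqref{str} and $\omega_a\le K\omega$ belong to $\Lambda^\sigma(B_{1/2})$.

(b) For every $K>0$,
$$
\sup_{k\ge1}\ \omega(2^{-k})\sum_{i=1}^k\exp\Big(K\sum_{l=i}^{k-1}\omega(2^{-l})\Big)<\infty .
$$
If $\omega(r)|\log r|$ has a limit in $[0,\infty]$ as $r\to0$, these conditions hold if and only if the limit is zero.
\end{corollary}

Our last theorem shows that \eqref{str} cannot be dropped for any $\sigma>1$, and that for $\sigma=1$ the condition on $\omega_u$ in Corollary \ref{c1} (ii) cannot be dropped either.

\begin{theorem}\label{t4}
(i) Let $d\ge1$ and $1<s<\sigma<2$. There are $\lambda=\lambda(s,\sigma)\in(0,1)$ and even coefficients $a_\beta=a_\beta(y)\in[\lambda,1]$ such that
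$$
u(x)=x_1^s\cos(\log x_1)\ \text{ for }x_1>0,\qquad u(x)=0\ \text{ for }x_1\le0
$$
is a viscosity solution of $\infsup_\beta L_\beta u=0$ in $\bR^d$. In particular, a translation invariant Isaacs equation can have a solution that is no better than $C^s$.

(ii) Let $d=\sigma=1$ and $\lambda<\Lambda$. There is a concave equation \eqref{eq} with $\omega_a=\omega_f=0$ which has a continuous, compactly supported viscosity solution that is not Lipschitz near $0$.
\end{theorem}

\begin{remark}
We do not identify the optimal value of $\epsilon_0$ or close the gap between $m$ and $M$. Theorem \ref{t4} (i) is proved only for a sufficiently large ellipticity ratio.
\end{remark}

The proof follows Campanato's approach, as in \cite{DZ18}, but it is carried out at a single point, as in Caffarelli's perturbation method \cite{Ca}. We write $u$ as a telescoping sum of pieces, one for each scale, each of which is a polynomial near the point. A related recursive scheme appears in \cite{JX}. The error caused by freezing the coefficients at scale $r$ then involves only the $|\log r|$ pieces of larger scale, and this explains \eqref{hor} and \eqref{log}. The smaller scales are handled by comparing the viscosity solution with the solution of a penalized equation in the whole space. Concavity enters only through the $C^{\sigma+\alpha}$ estimate of \cite{DZ19}.

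Section \ref{s2} contains the approximation lemma and other preliminary results. Theorems \ref{t1} and \ref{t2} and Corollary \ref{c1} are proved in Section \ref{s3}. The remaining statements are proved in Section \ref{s4}.

\section{Preliminaries}\label{s2}

Write $\cI(\phi,x)=\infsup_\beta(L_\beta\phi+f_\beta)(x)$. A function $u\in C(B_1)\cap L_{1,\sigma}$ is a viscosity subsolution of \eqref{eq} if
$$
\limsup_{x\to x_1}\cI(\phi,x)\ge0
$$
whenever $x_1\in B_1$, $\phi\in L_{1,\sigma}$ is $C^2$ near $x_1$, $\phi\ge u$ in $\bR^d$, and $\phi(x_1)=u(x_1)$. The value $x=x_1$ is included in the upper limit, so solutions in the usual sense are covered. Supersolutions are defined symmetrically, and a solution is both. If $U\in L_{1,\sigma}$ is $C^2$ in a ball, then $u-U$ solves there the equation with $f_\beta+L_\beta U$ in place of $f_\beta$. The class of equations is invariant under $u\mapsto r^{-\sigma}u(x_0+r\,\cdot)$; for $\sigma=1$ this uses \eqref{canc}.

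Let $\Lambda'=\Lambda$ if $\sigma\le1$, and $\Lambda'=\Lambda+2d\Lambda/(2^{\sigma-1}-1)$ if $\sigma>1$. Denote by $\cM^\pm$ the extremal operators over all coefficients $a(y)\in[\lambda,\Lambda']$, subject to \eqref{canc} if $\sigma=1$. The functions $\cM^\pm\phi$ are continuous where $\phi$ is $C^2$. Hence a solution of \eqref{eq} satisfies $\cM^+u\ge-G$ and $\cM^-u\le G$ in the usual viscosity sense, with $G=\sup_{B_1}|\infsup_\beta f_\beta|$.

We use two known estimates. Their exponents and constants are uniform as $\sigma\to2$. The first is the H\"older estimate of \cite[Section 7]{SS}, combined with a cutoff and a covering argument. There is $\gamma\in(0,\min\{1,\sigma\})$ such that $\cM^+z\ge-G$ and $\cM^-z\le G$ in $B_1$ imply
\begin{equation}\label{hol}
[z]_{\gamma;B_{3/4}}\le C\big(\|z\|_{L_\infty(B_1)}+\|z\|_{L_{1,\sigma}}+G\big).
\end{equation}
The second is \cite[Theorem 1.1]{DZ19}. There is $\hat\alpha\in(0,1)$ such that, if $\alpha\in(0,\hat\alpha)$, $\sigma+\alpha$ is not an integer, and $v\in C^{\sigma+\alpha}(B_1)\cap C^\alpha(\bR^d)$ solves a concave equation $\inf_\beta(L_\beta v+g_\beta)=0$ in $B_1$ with coefficients $a_\beta(y)\in[\lambda,\Lambda']$ and uniformly bounded $g_\beta$, then
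\begin{equation}\label{sch}
[v]_{\sigma+\alpha;B_{1/2}}\le C\big(\|v\|_{\alpha;\bR^d}+\sup_\beta[g_\beta]_{\alpha;B_1}\big).
\end{equation}

We fix $\alpha\in(0,\min\{\gamma,\hat\alpha,1/2\})$, set $\alpha'=\alpha^2/3$, and work in one of two regimes.
\begin{itemize}
\item[(R1)] $\nu=[\sigma]$, and $\alpha$ is so small that $\sigma+\alpha<\nu+1$, and $\alpha\le\sigma-1$ if $\sigma>1$.
\item[(R2)] $\nu=2$, $\alpha$ is independent of $\sigma$, and $2-\alpha'/2\le\sigma<2$.
\end{itemize}
In both, $\nu<\sigma+\alpha'<\sigma+\alpha<\nu+1$. Regime (R2) serves only for the uniformity in Corollary \ref{c1} (ii); in it, the constants below are independent of $\sigma$. Put
$$
\Theta(t)=(2-\sigma)\min\big\{t^{\min\{\alpha,2-\sigma\}},\,t^{-\alpha}\big\}.
$$
Then $\int_0^\infty\Theta(t)\,dt/t\le C$, and $\Theta(ct)\le c^\alpha\Theta(t)$ for $c\ge1$. By Taylor's formula,
\begin{equation}\label{tay}
(2-\sigma)|\delta v(x,y)|\le C\big(\|v\|_{\sigma+\alpha;B_{1/16}(x)}+\|v\|_{L_\infty(\bR^d)}\big)|y|^\sigma\Theta(|y|).
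\end{equation}
We also set $\|z\|^*_{\alpha;B_r(x)}=\|z\|_{L_\infty(B_r(x))}+r^\alpha[z]_{\alpha;B_r(x)}$ and
$$
\kappa_\beta(x,x';r)=\int_{\bR^d}|a_\beta(x,y)-a_\beta(x',y)|\,\Theta(|y|/r)\,\frac{dy}{|y|^d}.
$$

It was noted in \cite[Section 2]{Se} that the Liouville theorem behind \eqref{sch} needs no concavity when $\sigma\le1$. We include a direct proof of the corresponding estimate.

\begin{lemma}\label{l1}
Assume \eqref{str}. Let $v\in C^{\sigma+\alpha}(\bR^d)$ solve $\infsup_\beta(L_\beta v+g_\beta)=0$ in $B_1$, with coefficients $a_\beta(y)\in[\lambda,\Lambda']$ and uniformly bounded $g_\beta$. Then \eqref{sch} holds, and it also holds with $\alpha'$ in place of $\alpha$.
\end{lemma}

\begin{proof}
Only the case $\sigma\le1$ needs proof, and the argument for $\alpha'$ is the same as for $\alpha$. Let $s=\sigma+\alpha$ and $s_0=(s-1)^+<\gamma$. Let $G$ be the quantity in parentheses in \eqref{sch}. Fix $B_{4\rho}(x_0)\subset B_1$ and $R\ge4$, and set $Q=[v]_{s;B_{4\rho}(x_0)}$. For $x_1\in B_{2\rho}(x_0)$ and $r=|h|\le\rho/R$, consider
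$$
z=\Delta_hv-\Delta_hv(x_1),\qquad \Delta_hv=v(\cdot+h)-v .
$$
We have $|z|\le2Gr^\alpha$ in $\bR^d$. In $B_\rho(x_1)$,
$$
\cM^+z\ge-Gr^\alpha,\qquad\cM^-z\le Gr^\alpha,\qquad|z(x)|\le2Qr^s(1+|x-x_1|/r)^{s_0}.
$$
Since $s_0<\sigma$, the estimate \eqref{hol} scaled to $B_{Rr}(x_1)$ gives
$$
|\Delta_h^2v(x_1)|=|z(x_1+h)|\le Cr^s\big(R^{s_0-\gamma}Q+R^\sigma\rho^{-\sigma}G\big).
$$
This is also true for $r>\rho/R$, because $|\Delta_h^2v|\le2Gr^\alpha$. As $s$ is not an integer, the characterization of $C^s$ by second differences yields
$$
\rho^\sigma[v]_{s;B_\rho(x_0)}\le CR^{s_0-\gamma}\rho^\sigma[v]_{s;B_{4\rho}(x_0)}+CR^\sigma G .
$$
For $R$ large, the standard absorption lemma of Simon \cite{Si} now gives \eqref{sch}.
\end{proof}

The next lemma is the main step. The replacement of the kernel near the origin by that of the fractional Laplacian goes back to \cite{CS11}; see also \cite{Se}.

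\begin{lemma}\label{l2}
Assume \eqref{str}. Let $w$ be a viscosity solution of
$$
\infsup_\beta\,(L_\beta w+g_\beta+h_\beta)=0\quad\text{in }B_1,
$$
where the $g_\beta$ are uniformly bounded. Suppose that, for all $\beta$ and $x\in B_1$,
$$
\|w\|_{\alpha;\bR^d}\le W,\qquad[g_\beta]_{\alpha;B_1}\le W,\qquad|h_\beta(x)|\le H,\qquad\kappa_\beta(x,0;1)\le\kappa .
$$
Then for any $\theta\in(0,1/4]$,
$$
\inf_{p\in\cP_\nu}\|w-p\|^*_{\alpha;B_\theta}\le C\theta^{\sigma+\alpha'}W+C_\theta(\kappa W+H).
$$
\end{lemma}

\begin{proof}
We may assume that $W=1$ and $\epsilon:=\kappa+H\in(0,1)$, since for $\epsilon\ge1$ we can take $p=0$. Define $\rho\in(0,1)$ and $\mu>1$ by
$$
\rho^{\sigma+\alpha}=\epsilon,\qquad\mu=\rho^{-\sigma},\qquad\text{so that}\quad\mu\epsilon=\rho^\alpha .
$$
Let $\cI$ denote the operator in the lemma. Fix a smooth $\phi_0:\bR^d\to[0,1]$ that vanishes in $B_{1/2}$ and equals $1$ outside $B_{3/4}$.

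The function $w-3\phi_0$ attains its maximum in $B_{3/4}$, and $w+3\phi_0$ attains its minimum there. Testing the equation at these points and using $[g_\beta]_{\alpha}\le1$, we get $|\infsup_\beta g_\beta|\le C$ in $B_1$. By \eqref{hol},
\begin{equation}\label{wg}
[w]_{\gamma;B_{3/4}}\le C .
\end{equation}
We extend $g_\beta$ to $\bR^d$ by composing it with the nearest point projection onto $\overline{B_1}$. This preserves both bounds on $g_\beta$.

{\em Step 1: a penalized equation.} Choose $\tau\in(0,1)$ with $\int_{B_\tau}\Theta(|y|)|y|^{-d}\,dy\le\epsilon$. Define
$$
a_\beta^\tau(y)=\begin{cases}\lambda&\text{for }|y|<\tau/2,\\ \lambda+|\xi_\beta|+\xi_\beta\cdot y/|y|&\text{for }\tau/2\le|y|<\tau,\\ a_\beta(0,y)&\text{for }|y|\ge\tau.\end{cases}
$$
Here $\xi_\beta=0$ if $\sigma\le1$. If $\sigma>1$, we choose $\xi_\beta$ so that $\int_{|y|>\tau/2}y\,a^\tau_\beta|y|^{-d-\sigma}\,dy=0$. Polar coordinates show that $|\xi_\beta|\le d\Lambda/(2^{\sigma-1}-1)$, so $a_\beta^\tau\in[\lambda,\Lambda']$. Let $L_\lambda$ be the operator with the constant coefficient $\lambda$. By the choice of $\xi_\beta$, or by \eqref{canc}, the operator with coefficient $a_\beta^\tau$ is
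$$
L^\tau_\beta=L_\lambda+K_\beta,\qquad K_\beta v(x)=\int_{\bR^d}\big(v(x+y)-v(x)\big)k_\beta(y)\,dy,
$$
where $k_\beta\ge0$ and $q:=\sup_\beta\int k_\beta<\infty$. Put
$$
Tv=(q+\mu-L_\lambda)^{-1}\Big[\infsup_\beta\,(qv+K_\beta v+g_\beta)+\mu w\Big].
$$
The operators $q+K_\beta$ and $(q+\mu-L_\lambda)^{-1}$ are convolutions with nonnegative measures of masses $q$ and $(q+\mu)^{-1}$. Therefore $T$ maps the set of bounded functions with $[v]_{\alpha;\bR^d}\le2$ into itself, and it is a contraction in the uniform norm with ratio $q/(q+\mu)$. Let $v$ be its fixed point. The resolvent of the fractional Laplacian maps $C^\alpha$ into $C^{\sigma+\alpha}$. Hence $v\in C^{\sigma+\alpha}(\bR^d)$ and
\begin{equation}\label{pen}
\cI^\tau v:=\infsup_\beta\,(L_\beta^\tau v+g_\beta)=\mu(v-w)\quad\text{in }\bR^d .
\end{equation}

{\em Step 2: global bounds.} Let $w_\rho$ be the mollification of $w$ at scale $\rho$. Then $|w-w_\rho|\le\rho^\alpha$ and $|D^iw_\rho|\le C\rho^{\alpha-i}$ for $i=1,2$. Splitting the integrals at $|y|=\rho$, we find $|\cI^\tau w_\rho|\le C\rho^{\alpha-\sigma}$. Since
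$$
Tw_\rho-w_\rho=(q+\mu-L_\lambda)^{-1}\big[\cI^\tau w_\rho+\mu(w-w_\rho)\big],
$$
the contraction property gives $|v-w_\rho|\le C\rho^\alpha$. Thus $|v-w|\le C\rho^\alpha$ in $\bR^d$. Lemma \ref{l1}, applied to \eqref{pen} in every unit ball, yields
\begin{equation}\label{vmu}
\|v\|_{\sigma+\alpha;\bR^d}\le C\mu .
\end{equation}

{\em Step 3: comparison.} By \eqref{tay}, \eqref{vmu}, and the choice of $\tau$, we have $|L_\beta v-L_\beta^\tau v|\le C\mu\epsilon$ in $B_1$. Hence a sufficiently fine mollification $\tilde v$ of $v$ satisfies $|\tilde v-v|\le\epsilon$ and
$$
|\cI(\tilde v,x)-\mu(\tilde v-w)(x)|\le C\mu\epsilon\quad\text{for }x\in B_1 .
$$
Let $Q=\|w-\tilde v\|_{L_\infty}\le C\rho^\alpha$ and $t=\sup(w-\tilde v-Q\phi_0)$. If $t>0$, the supremum is attained at some $x_1\in B_{3/4}$, where $w-\tilde v\ge t$. Using $\tilde v+Q\phi_0+t$ as a test function at $x_1$, we obtain
$$
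0\le-\mu t+C\mu\epsilon+CQ\le-\mu t+C\mu\epsilon .
$$
So $t\le C\epsilon$. The argument from below is the same, and we conclude that
\begin{equation}\label{close}
\|w-v\|_{L_\infty(B_{1/2})}\le C\epsilon .
\end{equation}

{\em Step 4: a bound independent of $\mu$.} The function $z=\mu(v-w)$ satisfies $|z|\le C\rho^\alpha$ in $B_{1/2}$ by \eqref{close}, and $[z]_\alpha\le3\rho^{-\sigma}$. By interpolation,
$$
[z]_{\alpha';B_{1/2}}\le C\rho^{\alpha-\alpha'(\alpha+\sigma)/\alpha}\le C,
$$
because $\alpha'\le\alpha^2/(\alpha+\sigma)$. Lemma \ref{l1} with the exponent $\alpha'$, applied to \eqref{pen} in $B_{1/2}$, gives $\|v\|_{\sigma+\alpha';B_{1/4}}\le C$. The Taylor polynomial $p\in\cP_\nu$ of $v$ at $0$ therefore satisfies $\|v-p\|^*_{\alpha;B_\theta}\le C\theta^{\sigma+\alpha'}$. Finally, $[w-v]_{\gamma;B_{1/4}}\le C$ by \eqref{wg}. Interpolating between this and \eqref{close}, we get
$$
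\|w-v\|_{\alpha;B_{1/4}}\le\theta^{\sigma+\alpha'}+C_\theta\epsilon .
$$
The triangle inequality completes the proof.
\end{proof}

\section{Proofs}\label{s3}

Let $u$ be a viscosity solution of \eqref{eq}, and assume \eqref{str}. Fix $x_0\in B_{1/2}$ and write $r_k=2^{-k}$. Set $p_2=0$, and for $k\ge3$ let $p_k\in\cP_\nu$ minimize $\|u-p\|^*_{\alpha;B_{r_k}(x_0)}$. Define
$$
A_k=r_k^{-\sigma}\|u-p_k\|^*_{\alpha;B_{r_k}(x_0)},\qquad k\ge2 .
$$
By \eqref{hol} and the definition,
\begin{equation}\label{triv}
A_2\le CN,\qquad A_{k+1}\le2^\sigma A_k .
\end{equation}
Take $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$, and let $\eta_k=\eta((\cdot-x_0)/r_k)$. Put $U=(1-\eta_2)u$ and $\tilde f_\beta=f_\beta+L_\beta U$. With the suprema taken over all $\beta$ and all $x\in B_{r_{k+2}}(x_0)$, define
$$
F_k=\sup|\tilde f_\beta(x)-\tilde f_\beta(x_0)|,\qquad D_k=\sup\sum_{j=2}^kA_j\,\kappa_\beta(x,x_0;r_j).
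$$
Since $U=0$ in $B_{1/8}(x_0)$, for $x\in B_{1/16}(x_0)$ we have
$$
L_\beta U(x)=(2-\sigma)\int_{|y|>1/16}U(x+y)a_\beta(x,y)|y|^{-d-\sigma}\,dy .
$$
It follows that
\begin{equation}\label{F}
F_k\le\omega_f(r_k)+C\omega_u(r_k)+C\big(\omega_a(r_k)+r_k\big)N\le CN .
\end{equation}

\begin{proposition}\label{p1}
Let $\alpha_0=\alpha'/2$. For all $k\ge2$,
\begin{equation}\label{main}
A_k\le C2^{-\alpha_0k}N+C\sum_{j=2}^{k-1}2^{-\alpha_0(k-j)}(F_j+D_j).
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1.} Let $w_k=\eta_k(u-p_k)$ and $u_j=w_j-w_{j+1}$, so that
$$
u=U+\sum_{j=2}^{k-1}u_j+w_k .
$$
The rescaled function $U_j=r_j^{-\sigma}u_j(x_0+r_j\,\cdot)$ satisfies $\|U_j\|_{\alpha;\bR^d}\le CA_j$. In $B_{1/4}$ it is a polynomial of degree at most $\nu$, because $u_j=p_{j+1}-p_j$ in $B_{r_j/4}(x_0)$. Thus all its derivatives are bounded by $CA_j$ in $B_{1/4}$. For $x,x'\in B_{1/8}$ we therefore have
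$$
|\delta U_j(x,y)-\delta U_j(x',y)|\le CA_j|x-x'|^\alpha\times\begin{cases}|y|^{[\sigma]+1}&\text{if }|y|\le1/16,\\ 1+|y|\chi_{\sigma>1}&\text{if }|y|>1/16.\end{cases}
$$
Let $L_\beta^0$ be the operator with coefficient $a_\beta(x_0,y)$. Integrating the last inequality, using \eqref{tay}, and scaling back, we obtain for $x\in B_{r_j/8}(x_0)$
\begin{equation}\label{pieces}
\begin{gathered}
[L_\beta^0u_j]_{\alpha;B_{r_j/8}(x_0)}\le Cr_j^{-\alpha}A_j,\\
|(L_\beta-L_\beta^0)u_j(x)|\le CA_j\,\kappa_\beta(x,x_0;r_j).
\end{gathered}
\end{equation}

{\em Step 2.} In $B_{r_{k+2}}(x_0)$, the function $w_k$ is a viscosity solution of the equation $\infsup_\beta(L_\beta w_k+g_\beta+h_\beta)=0$, where
$$
g_\beta=\tilde f_\beta(x_0)+\sum_{j=2}^{k-1}L^0_\beta u_j,\qquad h_\beta=\tilde f_\beta-\tilde f_\beta(x_0)+\sum_{j=2}^{k-1}(L_\beta-L_\beta^0)u_j .
$$
By \eqref{pieces}, Lemma \ref{l2} applies to $w=r_{k+2}^{-\sigma}w_k(x_0+r_{k+2}\,\cdot)$ with
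$$
W=C\sum_{j=2}^k2^{-\alpha(k-j)}A_j,\qquad H=F_k+CD_k,\qquad\kappa=\sup\kappa_\beta(x,x_0;r_{k+2}),
$$
the supremum being the same as in $D_k$. Since $\Theta(ct)\le c^\alpha\Theta(t)$ for $c\ge1$, we have $2^{-\alpha(k-j)}\kappa_\beta(x,x_0;r_{k+2})\le C\kappa_\beta(x,x_0;r_j)$ for $j\le k$. Hence $\kappa W\le CD_k$. Taking $\theta=2^{2-n}$ with an integer $n\ge4$, we arrive at
\begin{equation}\label{step}
A_{k+n}\le C2^{-n\alpha'}\sum_{j=2}^k2^{-\alpha(k-j)}A_j+C_n(F_k+D_k),
\end{equation}
where $C$ is independent of $n$.

{\em Step 3.} For $k\ge1$, let
$$
Y_k=2^{-\alpha_0k}N+\sum_{j=2}^k2^{-\alpha_0(k-j)}(F_j+D_j).
$$
Then $Y_j\le2^{\alpha_0(k-j)}Y_k$ for $j\le k$. We claim that $A_k\le C_1Y_{k-1}$ for all $k\ge2$, which gives \eqref{main}. For $k\le n+1$ this follows from \eqref{triv} if $C_1$ is large, depending on $n$. Let $k\ge2$, and suppose that the claim holds for all indices less than $k+n$. Then \eqref{step} gives
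$$
A_{k+n}\le\big(CC_12^{-n\alpha'}+C_n\big)Y_k\le\big(CC_12^{-n\alpha_0}+C_n2^{n\alpha_0}\big)Y_{k+n-1}.
$$
Fix $n$ so that $C2^{-n\alpha_0}\le1/2$, and then take $C_1\ge2C_n2^{n\alpha_0}$. This closes the induction.
\end{proof}

In regime (R1) we have $\Phi(r_k)\le\sup_{x_0}A_k$. We use the standard Campanato characterization of H\"older--Zygmund spaces (cf.\ \cite[Section 2]{DZ18}), which gives
\begin{equation}\label{camp}
\|u\|_{\Lambda^\sigma(B_{1/2})}\le CN+C\sup_{k\ge2}\Phi(r_k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
We work in (R1), where $\Theta(t)\le2\min\{t,1/t\}^\alpha$. Let $j_0\ge2$ satisfy $r_{j_0}\le R_0$. For $k\ge j_0$,
$$
\sum_{j=j_0}^k\Theta(|y|/r_j)\le C\min\big\{(|y|/r_k)^\alpha,\,1,\,(r_{j_0}/|y|)^\alpha\big\}.
$$
Let $|x-x_0|<r_k$ and $t\in(0,1)$. We integrate separately over $|y|<tr_k$, $tr_k\le|y|<R_0$, and $|y|\ge R_0$. In the middle region, $|y|+|x-x_0|\le2|y|/t$, so \eqref{hor} applies. This gives
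$$
\sum_{j=j_0}^k\kappa_\beta(x,x_0;r_j)\le C\big(t^\alpha+t^{-d}\epsilon_0+(r_{j_0}/R_0)^\alpha\big)=:\epsilon_1 .
$$
The terms of $D_k$ with $j<j_0$ are bounded by \eqref{triv}. Hence for all $k\ge2$,
$$
D_k\le\epsilon_1\max_{j\le k}A_j+C(j_0)N .
$$
By \eqref{F} and Proposition \ref{p1},
$$
\max_{j\le k}A_j\le C\epsilon_1\max_{j\le k}A_j+C(j_0)N,
$$
where the first constant is independent of $j_0$ and $R_0$. We choose $t$, then $\epsilon_0$, and then $j_0$ so that $C\epsilon_1\le1/2$. Only $j_0$ depends on $R_0$. Then $A_k\le C(j_0)N$ for all $k$ and $x_0$, and \eqref{camp} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $\omega_j=\omega_a(r_j)$, $\varphi_j=\omega_f(r_j)+\omega_u(r_j)$, and $\Sigma_k=N+\sum_{j=2}^kA_j$. Since $\kappa_\beta(x,x_0;r)\le C\omega_a(|x-x_0|)$, it follows from \eqref{F} that
$$
F_j+D_j\le C(\varphi_j+\omega_j\Sigma_j+r_jN).
$$
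Summing \eqref{main}, we find a constant $M\ge1$ such that
$$
\Sigma_k\le M\Big(N+\sum_{j=0}^{k-1}(\varphi_j+\omega_j\Sigma_j)\Big),\qquad k\ge0 .
$$
We use this $M$ in \eqref{rec}. By induction,
\begin{equation}\label{sum}
\Sigma_k\le MS_k .
\end{equation}
Thus $F_j+D_j\le C(b_j+r_jN)$. The theorem follows from \eqref{main} in regime (R1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) We have $\varphi_k\to0$ and $k\omega_k\to0$. For large $k$, $M\omega_k\le1/(2k)$, and so
$$
\frac{S_{k+1}}{k+1}\le\Big(1-\frac1{2(k+1)}\Big)\frac{S_k}k+\frac{\varphi_k}{k+1}.
$$
This implies $\limsup S_k/k\le2\limsup\varphi_k=0$. Hence $b_k\to0$, and $\Phi(r)\to0$ by Theorem \ref{t2}. For $\sigma\ne1$ and small $r$, the Campanato characterization bounds the $C^\sigma$ semi-norm in $B_r(x_0)\cap B_{1/2}$ by $C\sup_{t\le4r}\Phi(t)$.

(ii) In either regime, \eqref{rec} and \eqref{sum} give
$$
\sum_{j=2}^\infty A_j\le M\sup_kS_k\le M\Big(N+\sum_{j=0}^\infty\varphi_j\Big)\exp\Big(M\sum_{j=0}^\infty\omega_j\Big).
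$$
For fixed $\sigma\ne1$, it remains to use \eqref{camp}.

Let $\sigma=1$. Then $|Dp_{k+1}-Dp_k|\le CA_k$, so $Du(x_0)=\lim Dp_k$ exists and $|Du(x_0)|\le C\sum_jA_j$. Comparing the best affine approximations at two points of $B_{1/2}$, we get
$$
|Du(x)-Du(x')|\le C\sum_{j\ge k}\Phi(r_j)\quad\text{for }|x-x'|\le r_{k+1}.
$$
The series $\sum_j\Phi(r_j)$ converges by Theorem \ref{t2}, since $\sum_jb_j\le\sup_kS_k<\infty$.

For $\sigma$ near $2$ we use (R2). Then
$$
|D^2p_k|\le C\sum_{j<k}r_j^{\sigma-2}A_j\le Cr_k^{\sigma-2}\sum_jA_j .
$$
Discarding the quadratic part of $p_k$, we obtain $\Phi(r_k)\le C\sup_{x_0}\sum_jA_j$ with $C$ independent of $\sigma$. The constant in \eqref{camp} is also bounded as $\sigma\to2$.
\end{proof}

\section{Counterexamples}\label{s4}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $L_0$ and $J$ be the operators with the coefficients $(\lambda+\Lambda)/2$ and $\cos(2\pi\log_2|y|)$. Both are invariant under dyadic scaling. There is $\Psi\in C_0^\infty(B_1)$ such that
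$$
\Psi=x_1\ \text{ in }B_{1/2},\qquad L_0\Psi(0)=0,\qquad DL_0\Psi(0)=0,\qquad J\Psi(0)=1 .
$$
Indeed, on functions supported in $B_1\setminus\overline{B_{1/2}}$ these $d+2$ functionals are given by integration against nonzero multiples of $|y|^{-d-\sigma}$, $D_i|y|^{-d-\sigma}$, and $\cos(2\pi\log_2|y|)|y|^{-d-\sigma}$, which are linearly independent there. The values of $L_0\Psi(0)$ and $J\Psi(0)$ show that the even part of $\Psi$ takes both signs. The smooth functions $\psi_0=L_0\Psi$ and $\psi_1=J\Psi$ satisfy
\begin{equation}\label{psi}
\begin{aligned}
|\psi_0(z)|+|z||D\psi_0(z)|&\le C\min\{|z|^2,|z|^{-1}\},\\
|\psi_1(z)-\chi_{B_1}(z)|+|z||D\psi_1(z)|&\le C\min\{|z|,|z|^{-1}\}.
\end{aligned}
\end{equation}

We have $b_j\le2mS_j$ and $S_j\le S_{j+1}\le(1+2m)S_j$. Take $m$ so small that $1+2m<\min\{5/4,2^\sigma\}$, and let $R\ge2$ be a power of $2$ with $R^{-1}\le m\omega(1)$. Define the continuous function
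$$
u(x)=R^\sigma\Psi(x/R)+\sum_{j=0}^\infty b_jr_j^\sigma\Psi(x/r_j),
$$
which is smooth away from $0$. For $x\neq0$ we have $L_0u=F+G$, where
$$
F=m\sum_j\varphi(r_j)\psi_0(x/r_j),\qquad G=\psi_0(x/R)+m\sum_j\omega(r_j)S_j\psi_0(x/r_j).
$$

Let $r_{k+1}\le|x|<r_k$ with $k\ge0$. By concavity, $\omega(r_j)\le2^{k-j}\omega(r_k)$ for $j\le k$, and likewise for $\varphi$. Hence \eqref{psi} gives
\begin{gather*}
|F|+|x||DF|\le Cm\varphi(|x|),\qquad|G|+|x||DG|\le Cm\omega(|x|)S_k,\\
|Ju-S_{k+1}|+|x||DJu|\le C/R+C\sum_j2^{-|j-k|}b_j\le CmS_k .
\end{gather*}
For small $m$ we thus have $Ju\ge S_k/2$. The function $t=-G/Ju$ then satisfies $|t|+|x||Dt|\le Cm\omega(|x|)$ in $B_1\setminus\{0\}$. Set $t(0)=F(0)=0$.

Let $x,x'\in B_1$ with $|x'|\le|x|$. If $|x-x'|\le|x|/2$, we use the gradient bound and the fact that $\omega(r)/r$ is nonincreasing. Otherwise we use the bound on $|t|$. In both cases
$$
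|t(x)-t(x')|\le Cm\omega(|x-x'|),
$$
and the same argument applies to $F$ and $\varphi$. For $m$ small, depending only on $d,\sigma,\lambda$, and $\Lambda$, the functions
$$
a(x,y)=\frac{\lambda+\Lambda}2+t(x)\cos(2\pi\log_2|y|),\qquad f=-F
$$
therefore have all the required properties, and $Lu+f=G+tJu=0$ in $B_1\setminus\{0\}$.

In the annulus $r_{k+1}\le|x|\le r_k$, the function $u-b_kr_k^\sigma\Psi(\cdot/r_k)$ is linear. Since $\Psi$ is not affine in $B_1\setminus B_{1/2}$, this proves the lower bound in the theorem. For $\sigma=1$, evaluation at $r_ke_1$ gives $u(r_ke_1)=r_kS_k$, while $u(0)=0$.

It remains to check the equation at $0$. Suppose that a $C^2$ function touches $u$ at $0$ from above or below. Since the even part of $\Psi$ takes both signs, $b_kr_k^\sigma\le Cr_k^2$ for all $k$, with $C$ depending on that function. Then $\int(u(y)+u(-y))|y|^{-d-\sigma}\,dy$ converges absolutely, and it vanishes because $\psi_0(0)=0$. As $t(0)=f(0)=0$, the test function satisfies the required inequality at $0$.
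\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Assume (b), and let $\omega_a\le K\omega$. Since $\omega_f+\omega_u\le CN$, the recursion \eqref{rec} gives
$$
S_k\le CN\sum_{i=0}^k\exp\Big(MK\sum_{l=i}^{k-1}\omega(r_l)\Big).
$$
So $b_k$ is bounded, and (a) follows from Theorem \ref{t2} and \eqref{camp}.

Conversely, assume (a). Apply Theorem \ref{t3} with $\varphi=1$ and with $\tilde\omega=\min\{K\omega,1\}$ in place of $\omega$. By (a), the resulting sequence $b_k$ is bounded. Moreover,
$$
b_k\ge m^2\tilde\omega(r_k)\sum_{i=1}^k\prod_{l=i}^{k-1}\big(1+m\tilde\omega(r_l)\big),
$$
and $1+m\tilde\omega(r_l)\ge\exp(mK\omega(r_l)/2)$ for all large $l$. Since $K$ is arbitrary, (b) follows.

Finally, if $\omega(r)|\log r|\to0$, then (a) holds by Theorem \ref{t1}. If the limit is positive, then $\omega(r_l)\ge c/l$ for all $l\ge1$ and some $c>0$. The term $i=1$ in (b) is then unbounded for $K>1/c$.
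\end{proof}

To produce an Isaacs equation for a given function, we find for each pair of points a linear operator that annihilates the function at both. This device comes from the second-order constructions of Nadirashvili and Vl\u{a}du\c{t} \cite{NV}.

\begin{proof}[Proof of Theorem \ref{t4} (i)]
It suffices to treat $d=1$. Indeed, on functions of $x_1$, an operator with coefficient $a(|y_1|)$ acts as a fixed multiple of the corresponding one-dimensional operator. For $x\ne0$ and $y>0$, let
$$
g_x(y)=u(x+y)+u(x-y)-2u(x),\qquad\|g\|=\int_0^\infty|g(y)|\,y^{-1-\sigma}\,dy .
$$
We claim that there is $\lambda\in(0,1)$ such that
\begin{equation}\label{sign}
\|g^+\|\ge\lambda\|g\|\quad\text{for all }g\in\operatorname{span}\{g_x,g_{x'}\}\text{ and all }x,x'\ne0 .
\end{equation}
In the proof of the claim, constants depend only on $s$ and $\sigma$. Let $R=e^{2\pi}$. Since $u(Rx)=R^su(x)$, we may assume that $1\le|x|\le R$ and $|x'|\le|x|$. Write
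$$
g=Ag_x+B\,\frac{g_{x'}-g_x}{x'-x},
$$
omitting the second term and taking $B=0$ if $x'=x$. The derivative $u'$ is locally bounded and $u''$ is bounded on $[1,\infty)$. Hence for $y\ge3R$,
$$
g(y)=Au(x+y)+Bu'(x+y)+O(|A|+|B|).
$$
With $\theta=\log z$ we have $(z^{-s}u(z),z^{1-s}u'(z))=(\cos\theta,\,s\cos\theta-\sin\theta)$. This vector visits all four open quadrants as $z$ runs through any interval $[T,RT]$. So for $T\ge4R$ there is a subinterval of length at least $cT$ on which
$$
Au+Bu'\ge cT^{s-1}(|A|+|B|).
$$
Because $s>1$, we can fix $T$ so large that this term dominates the error. We obtain
\begin{equation}\label{AB}
|A|+|B|\le C\|g^+\| .
\end{equation}

Suppose first that $|x'|\ge1/2$. Then $g_x$ and $(g_{x'}-g_x)/(x'-x)$ are bounded by $C\min\{y^2,y^s\}$; here we use that $|x-x'|\ge1$ if $x$ and $x'$ have opposite signs. Since $s<\sigma$, we get $\|g\|\le C(|A|+|B|)$, and \eqref{sign} follows. By scaling, this also proves \eqref{sign} for all multiples of a single $g_{x'}$, for any $x'\ne0$.

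Suppose next that $|x'|<1/2$, and write $g=c_1g_x+c_2g_{x'}$. Since $|x-x'|\ge1/2$, \eqref{AB} gives $\|c_1g_x\|\le C\|g^+\|$. By the case of a single function,
$$
\|c_2g_{x'}\|\le C\|(c_2g_{x'})^+\|\le C\|g^+\|+C\|c_1g_x\|\le C\|g^+\| .
$$
This proves the claim.

For $x,x'\ne0$, consider the compact convex set
$$
\Big\{\int_0^\infty(g_x,g_{x'})\,a(y)\,y^{-1-\sigma}\,dy:\ \lambda\le a\le1\Big\}\subset\bR^2 .
$$
If it did not contain the origin, some $g\in\operatorname{span}\{g_x,g_{x'}\}$ would satisfy $\int g\,a\,y^{-1-\sigma}\,dy<0$ for all such $a$. Taking $a=1$ on $\{g>0\}$ and $a=\lambda$ elsewhere would contradict \eqref{sign}. So there is an even coefficient $a_{x,x'}\in[\lambda,1]$ whose operator satisfies $L_{x,x'}u(x)=L_{x,x'}u(x')=0$. Consequently,
$$
\inf_{z\ne0}\sup_{z'\ne0}L_{z,z'}u(x)=0\quad\text{for }x\ne0 .
$$
Indeed, the choice $z=x$ gives ``$\le$'', and the choice $z'=x$ gives ``$\ge$''. No $C^2$ function touches $u$ at $0$ from either side, since $u(h)+u(-h)-2u(0)=h^s\cos(\log h)$ for $h>0$. Hence $u$ is a viscosity solution in $\bR$.
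\end{proof}

That oscillating exterior data can destroy $C^{\sigma+\alpha}$ regularity was shown by Serra \cite{Se}. The next example exploits the same sensitivity of rough kernels.

\begin{proof}[Proof of Theorem \ref{t4} (ii)]
With $\Psi$ and $L_0$ as in the proof of Theorem \ref{t3}, let $u_0=\sum_{j\ge1}j^{-1}r_j\Psi(\cdot/r_j)$. As in that proof, $u_0$ is not Lipschitz near $0$, no $C^2$ function touches it at $0$, and $F=L_0u_0$ is bounded and has modulus of continuity at most $C/|\log r|$ for small $r$.

By a theorem of de Leeuw, Kahane, and Katznelson \cite{LKK}, every $\ell_2$ sequence is dominated in absolute value by the Fourier coefficients of a continuous periodic function. So there is a continuous $2\pi$-periodic $G$ with $|\hat G(n)|^2\ge1/(n\log^2n)$ for $n\ge2$. By Parseval's identity and summation by parts, for small $h>0$,
$$
\|G(\cdot+h)-G\|^2_{L_2(0,2\pi)}\ge c\sum_{n\ge1/h}\frac{1-\cos nh}{n\log^2n}\ge\frac c{|\log h|}.
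$$
We place cutoffs of $\operatorname{Re}G$ and $\operatorname{Im}G$ on disjoint intervals, each cutoff being equal to $1$ on an interval of length $7$, and add a bump with disjoint support. This gives a real continuous function $g$, compactly supported in $(10,40)$, such that $\int g=0$ and
$$
\|g(\cdot+h)-g\|_{L_2(\bR)}^2\ge c/|\log h|\quad\text{for small }h>0 .
$$

Fix $\epsilon>0$ so small that, for $|z|<1$, the even coefficients
$$
a_z(y)=\frac{\lambda+\Lambda}2-\epsilon y^2\big(g(z+y)+g(z-y)\big)
$$
take values in $[\lambda,\Lambda]$. Let $u=u_0+Kg$ with $K>0$. For $0<|x|<1$, the location of the supports and $\int g=0$ give
$$
L_zu(x)=F(x)+KL_0g(x)+\frac{\epsilon K}2\|g(x+\cdot)-g(z+\cdot)\|_{L_2}^2-\epsilon K\|g\|_{L_2}^2 .
$$
The function $L_0g$ is smooth in $[-1,1]$. Choose $K$ large and then $\rho$ small. Then $L_zu(x)\ge L_zu(z)$ whenever $0<|x|,|z|<\rho$. With the uniformly bounded constants $f_z=-L_zu(z)$, we get
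$$
\inf_{0<|z|<\rho}\big(L_zu(x)+f_z\big)=0\quad\text{for }0<|x|<\rho .
$$
There are no test functions at $0$, so $u$ is a viscosity solution in $B_\rho$. Rescaling to $B_1$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bu} C. C. Burch, \emph{The Dini condition and regularity of weak solutions of elliptic equations}, J. Differential Equations 30 (1978), 308--323.
\bibitem{Ca} L. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. 130 (1989), 189--213.
\bibitem{CSa} L. Caffarelli and L. Silvestre, \emph{Regularity results for nonlocal equations by approximation}, Arch. Ration. Mech. Anal. 200 (2011), 59--88.
\bibitem{CS11} L. Caffarelli and L. Silvestre, \emph{The Evans--Krylov theorem for nonlocal fully nonlinear equations}, Ann. of Math. 174 (2011), 1163--1187.
\bibitem{LKK} K. de Leeuw, J.-P. Kahane, and Y. Katznelson, \emph{Sur les coefficients de Fourier des fonctions continues}, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 1001--1003.
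\bibitem{DJZ} H. Dong, T. Jin, and H. Zhang, \emph{Dini and Schauder estimates for nonlocal fully nonlinear parabolic equations with drifts}, Anal. PDE 11 (2018); arXiv:1710.01253.
\bibitem{DJK} H. Dong, P. Jung, and D. Kim, \emph{Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients}, arXiv:2611.31039.
\bibitem{DZ18} H. Dong and H. Zhang, \emph{Dini estimates for nonlocal fully nonlinear elliptic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018); arXiv:1612.08310.
\bibitem{DZ19} H. Dong and H. Zhang, \emph{On Schauder estimates for a class of nonlocal fully nonlinear parabolic equations}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1604.00101.
\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \emph{Schauder and Cordes--Nirenberg estimates for nonlocal elliptic equations with singular kernels}, arXiv:2308.11383.
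\bibitem{JX} T. Jin and J. Xiong, \emph{Schauder estimates for nonlocal fully nonlinear equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016); arXiv:1405.0758.
\bibitem{Ko} J. Kovats, \emph{Fully nonlinear elliptic equations and the Dini condition}, Comm. Partial Differential Equations 22 (1997), 1911--1927.
\bibitem{Kr} D. Kriventsov, \emph{$C^{1,\alpha}$ interior regularity for nonlinear nonlocal elliptic equations with rough kernels}, Comm. Partial Differential Equations 38 (2013); arXiv:1304.7525.
\bibitem{Mou} C. Mou, \emph{Interior regularity for nonlocal fully nonlinear equations with Dini continuous terms}, J. Differential Equations 260 (2016); arXiv:1510.04987.
\bibitem{NV} N. Nadirashvili and S. Vl\u{a}du\c{t}, \emph{Singular solutions of Hessian fully nonlinear elliptic equations}, Adv. Math. 228 (2011), 1718--1741.
\bibitem{Ryu} J. Ryu, \emph{Sobolev regularity for nondivergence form nonlocal equations with irregular kernels}, arXiv:2611.20875.
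\bibitem{SS} R. W. Schwab and L. Silvestre, \emph{Regularity for parabolic integro-differential equations with very irregular kernels}, Anal. PDE 9 (2016), 727--772.
\bibitem{Se} J. Serra, \emph{$C^{\sigma+\alpha}$ regularity for concave nonlocal fully nonlinear elliptic equations with rough kernels}, Calc. Var. Partial Differential Equations 54 (2015), 3571--3601.
\bibitem{Si} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.
\bibitem{Wa} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B 27 (2006), 637--642.
\end{thebibliography}
\end{document}
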